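\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\divv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Monotone reaction-diffusion systems]{Monotone reaction-diffusion systems: smoothing without growth restrictions, sharp exponents and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35B41, 35B44, 35B65, 35Q56}
\keywords{Reaction-diffusion system, monotone operators, smoothing property, blow-up, exponential attractors}

\begin{document}
\begin{abstract}
We study dissipative systems $\Dt u=a\Delta u-f(u)+g$ in a bounded domain of $\R^d$ with $a+a^*>0$ and $f'\ge-K$. We prove that weak solutions become strong instantly, whatever the growth of $f$. If $a$ is symmetric, they also become bounded, in every dimension. This fails for general $a$: for all $d\ge5$ and $p>1+\frac4{d-4}$, there is a complex Ginzburg--Landau equation with a monotone nonlinearity of order $p$ for which smooth solutions blow up in finite time. We give an explicit range of $p$, depending on $a$, in which solutions are bounded, and show that it is exact for a class of matrices. Strong attraction, exponential attractors and the Lyapunov bound for the dimension are obtained with no further hypothesis on $f$.
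\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^d$ be a smooth bounded domain. We consider the system
\begin{equation}\label{eq}
\Dt u=a\Delta u-f(u)+g,\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0
\end{equation}
for $u=(u_1,\dots,u_k)$, where $g\in H:=L^2(\Omega;\R^k)$, $f\in C^1(\R^k,\R^k)$ and
\begin{equation}\label{as}
a_s:=\tfrac12(a+a^*)>0,\qquad f(u)\cdot u\ge-C,\qquad f'(u)\ge-K,\quad K\ge0.
\end{equation}
Under these assumptions, the problem has unique weak solutions in $H$ and unique strong solutions in the nonlinear space
$$\D:=\{u\in H^2\cap H^1_0:\ f(u)\in H\},\qquad \|u\|_\D:=\|u\|_{H^2}+\|f(u)\|_{L^2},$$
see \cite{Z,KSZ}. For nonlinearities of polynomial growth,
\begin{equation}\label{gr}
|f(u)|\le C(1+|u|^p),
\end{equation}
the critical exponent associated with $\D$ is $p_{crit}=1+\frac4{d-4}$, $d>4$.

The closest work to ours is that of Kostianko, Sun and Zelik \cite{KSZ}. Assuming \eqref{gr}, they proved that weak solutions enter $\D$ instantly, and that they become bounded if $p<p_{crit}+\eb(a)$ with a small $\eb(a)>0$. Under two further conditions on $f$, they obtained attraction in $\D$ and an exponential attractor. They asked whether the smoothing requires \eqref{gr}, suggesting that it may fail for rapidly growing $f$, and whether smooth solutions can blow up when $d>4$ (their Problem 2). They also asked about an integration by parts formula in $\D$ (Problem 1) and about dimension estimates which involve $f$ only through $K$ (Problem 3). We answer these questions.

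Our first result removes the growth restriction from \cite[Theorem 1.1]{KSZ}.

\begin{theorem}\label{T1}
Let \eqref{as} hold. Then every weak solution belongs to $\D$ for $t>0$, and
\begin{equation}\label{sm}
\|\Dt u(t)\|_{L^2}+\|u(t)\|_\D\le Ct^{-1-d/4}\big(1+\|u_0\|_{L^2}^2+\|g\|_{L^2}^2\big),\quad t\in(0,1].
\end{equation}
The constant depends only on $\Omega$, $a$, $K$ and $\max_{|v|\le1}|f(v)|$.
\end{theorem}

We next turn to boundedness. Let $\alpha_-$ and $\alpha_+$ be the least and the greatest eigenvalue of $a_s$. Define the angle $\omega\in[0,\pi/2)$ of the matrix $a$ and the number $s_*$ by
$$\tan\omega=\|B\|,\quad B:=a_s^{-1/2}(a-a_s)a_s^{-1/2},\qquad
s_*:=\max\Big\{d-2,\ \frac{\alpha_-}{\alpha_+}d\Big\}\cos\omega .$$

\begin{theorem}\label{T2}
Let \eqref{as} hold and let $g\in L^q(\Omega)$, $q\ge2$, $q>d/2$. Suppose that either

{\rm(i)} $s_*>d-4$, with no restriction on the growth of $f$; or

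{\rm(ii)} $s_*\le d-4$ and \eqref{gr} holds with $p<p_*(a):=1+\frac4{d-4-s_*}\in(p_{crit},\infty]$.

\noindent Then every weak solution satisfies
$$\|u(t)\|_{L^\infty}\le Q_t(\|u_0\|_{L^2}+\|g\|_{L^q}),\qquad t\in(0,1],$$
with an increasing function $Q_t$. Condition {\rm(i)} holds for every symmetric $a$ in every dimension, and for every $a$ if $d\le4$.
\end{theorem}

In particular, blow-up is impossible for diagonal diffusion, however different the diffusion coefficients are. In \cite{KSZ}, the value $\eb(a)=\infty$ is noted only for scalar $a$. The next theorem shows that $p_{crit}$ is exactly the largest exponent which works for all $a$. We identify $\R^2$ with $\C$.

\begin{theorem}\label{T3}
Let $d\ge5$, $p>p_{crit}$, and let $\Omega$ be a ball. There are $a,c\in\C$ with $\Re a>0$ such that $f(u)=c|u|^{p-1}u$ satisfies \eqref{as} with $K=0$ and, for some radial $u_0\in C_0^\infty(\Omega)$, the classical solution of \eqref{eq} with $g=0$ blows up in $L^\infty$ in finite time.
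\end{theorem}

This covers the cubic nonlinearity for $d\ge7$. The monotone Ginzburg--Landau equation was studied in \cite{OY}. The self-similar singularities of \cite{PS,DF} occur in low dimensions, for non-monotone nonlinearities.

For a class of matrices we determine the critical exponent exactly.

\begin{theorem}\label{T4}
Let $d\ge5$, let $a_s>0$ and $d\cos\omega\le\frac{d-4}2$, and let $p=1+\frac4{d-4-d\cos\omega}$. There are $g\in L^\infty(\Omega)$ and $f\in C^\infty$ satisfying $f(0)=0$, $f'\ge0$ and \eqref{gr}, such that \eqref{eq} has an unbounded equilibrium $u_*\in\D$. If, in addition, $a_s$ is scalar, this exponent equals $p_*(a)$, so the range in Theorem \ref{T2}{\rm(ii)} is exact.
\end{theorem}

Finally, we consider the attractors. Let $\nu_1\ge\nu_2\ge\dots$ be the Dirichlet eigenvalues of $a_s\Delta+K$, and put
$$h_\kappa:=\sum_l(\nu_l+\kappa)_+,\qquad d_L:=\inf_{\kappa>0}h_\kappa/\kappa .$$

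\begin{theorem}\label{T5}
Let \eqref{as} hold. The global attractor $\mathcal A$ is compact in $\D$ and attracts bounded subsets of $H$ in the topology of $\D$. Its fractal dimension in $H$ is at most $d_L$. For every $\kappa>0$ there is an exponential attractor in $H$ which is compact in $\D$ and has dimension at most $1+h_\kappa/\kappa$.
\end{theorem}

If $n\ge1$ is the last index with $\nu_1+\dots+\nu_n\ge0$, the choice $\kappa=|\nu_{n+1}|$ gives $d_L\le n+(\nu_1+\dots+\nu_n)/|\nu_{n+1}|$. This is the bound that volume contraction \cite{T} gives for differentiable semigroups. Finite dimensionality without differentiability is already known. It was proved in \cite{PPZ} for scalar inclusions, and by Kasyanov \cite{Ka} in an abstract setting which gives a bound $1+CK^{d/2}$ here. The new assertions of Theorem \ref{T5} are the bound $d_L$, and the strong and exponential attraction under \eqref{as} alone.

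Section \ref{s2} describes the approximation scheme. Theorems \ref{T1}--\ref{T5} are proved, in this order, in sections \ref{s3}--\ref{s7}, and section \ref{s8} lists what remains open. The weighted elliptic estimate behind Theorem \ref{T2} is proved in Appendix \ref{A}.

\section{Assumptions and preliminaries}\label{s2}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $H$. Convergence in $\D$ means convergence of $u$ in $H^2$ and of $f(u)$ in $H$. Subtracting $f(0)$ from both $f$ and $g$, we assume that $f(0)=0$. Then $F(u):=f(u)+Ku$ is monotone and $F(0)=0$.

We use the following facts from \cite[sections 3--5]{KSZ}. Every $u_0\in\D$ generates a unique strong solution, which is bounded in $\D$ on finite time intervals. The difference $v$ of two strong solutions satisfies
\begin{equation}\label{dif}
\tfrac12\tfrac d{dt}\|v\|^2+(a_s\nabla v,\nabla v)\le K\|v\|^2 .
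\end{equation}
Hence the solution semigroup $S(t)$ extends by continuity to $H$, and its trajectories are the weak solutions. It has a bounded absorbing set in $H$ and a global attractor $\mathcal A$. The dissipativity condition in \eqref{as} is not used otherwise.

We call a solution \emph{regular} if the nonlinearity is globally Lipschitz and $u_0,g\in C_0^\infty(\Omega)$. By linear parabolic theory, regular solutions are continuous in time with values in $W^{2,q}$ for all $q<\infty$, and $\theta:=\Dt u$ is a strong solution of
\begin{equation}\label{th}
\Dt\theta=a\Delta\theta-f'(u)\theta,\qquad\theta|_{\partial\Omega}=0 .
\end{equation}
This justifies the multiplications below. In particular, $\theta$ satisfies \eqref{dif}. Multiplying $a\Delta u-F(u)=\theta-g-Ku$ by $\Delta u$ gives
\begin{equation}\label{el}
\|u\|_\D\le C(\|\theta\|+\|g\|+\|u\|).
\end{equation}

Let $F_n=F\circ(\mathrm{id}+F/n)^{-1}$ be the Yosida approximations and $f_n=F_n-K\,\mathrm{id}$. These maps are globally Lipschitz and $C^1$. Moreover, $f_n(0)=0$, $f_n'\ge-K$, $|F_n|\le|F|$, and $f_n\to f$ in $C^1_{loc}$. Let $u_n$ be regular solutions with nonlinearities $f_n$ and with data converging to $(u_0,g)$ in $H\times H$. If $u$ is a strong solution, then
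$$\tfrac d{dt}\|u_n-u\|^2\le C\|u_n-u\|^2+\|f_n(u)-f(u)\|^2+\|g_n-g\|^2,$$
so $u_n\to u$ in $C([0,T];H)$ by dominated convergence. By \eqref{dif}, the same is true for weak solutions. The norms in Theorems \ref{T1} and \ref{T2} are lower semicontinuous under this convergence. It therefore suffices to prove these theorems for regular solutions, with constants independent of the Lipschitz constant of $f$.

We also need a Gaussian bound. We have $e^{ta\Delta}=\frac1{2\pi i}\oint(\zeta-a)^{-1}e^{t\zeta\Delta}d\zeta$, with a contour around the spectrum of $a$ in $\{\Re\zeta>0\}$. The Dirichlet heat kernel obeys Gaussian bounds for complex times in any closed subsector of this half-plane \cite[Theorem 3.4.8]{D}. Hence the kernel of $e^{ta\Delta}$ is bounded by
\begin{equation}\label{gauss}
Ct^{-d/2}e^{-c|x-y|^2/t}.
\end{equation}

\section{Weak to strong smoothing property}\label{s3}
The obstacle met in \cite{KSZ} is the lack of an $L^1$-bound for $f(u)$. Such a bound in fact follows from monotonicity, by a device which is classical for monotone operators in finite dimensions \cite{B}. We combine it with Nash's argument \cite{N}.

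\begin{proof}[Proof of Theorem \ref{T1}]
If $F(u)\ne0$, take $v=F(u)/|F(u)|$ in the inequality $(F(u)-F(v))\cdot(u-v)\ge0$. This gives
\begin{equation}\label{L1}
|F(u)|\le F(u)\cdot u+(1+|u|)\max_{|v|=1}|F(v)|.
\end{equation}
Let $u$ be a regular solution and $E:=1+\|u_0\|^2+\|g\|^2$. Multiplying \eqref{eq} by $u$ and by $-t\Delta u$, we obtain
$$\sup_{t\le1}\|u(t)\|^2+\int_0^1\big(\|\nabla u\|^2+(F(u),u)+t\|\Delta u\|^2\big)dt\le CE .$$
Together with \eqref{L1} and the equation, this yields
\begin{equation}\label{thL1}
\int_{t/2}^t\|\theta(\tau)\|_{L^1}d\tau\le CE,\qquad t\in(0,1].
\end{equation}
Put $y(t)=e^{-2Kt}\|\theta(t)\|^2$. By \eqref{dif} and Nash's inequality
$\|\theta\|^{2+4/d}\le C\|\nabla\theta\|^2\|\theta\|_{L^1}^{4/d}$,
$$y'\le-c\,y^{1+2/d}\|\theta\|_{L^1}^{-4/d}$$
as long as $y>0$. If $y(t)>0$, then $y>0$ on $[0,t]$. Integration, Jensen's inequality and \eqref{thL1} give
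$$y(t)^{-2/d}\ge c\int_{t/2}^t\|\theta(\tau)\|_{L^1}^{-4/d}d\tau\ge c\,t^{1+4/d}E^{-4/d}.$$
Thus $\|\theta(t)\|\le Ct^{-1-d/4}E$, and \eqref{el} completes the proof.
\end{proof}

\section{Further regularity}\label{s4}
The multiplier $|\theta|^r\theta$ used in \cite{KSZ} is sensitive to the spread of the eigenvalues of $a$. We use weights depending only on $(t,x)$ instead. Weighted estimates of this general kind go back to \cite{D,Ko}.

\begin{lemma}\label{Lth}
Let $d\ge4$ and $0<s<s_*$. Every regular solution satisfies
$$\sup_{x_0\in\R^d}\int_\Omega|\theta(t,x)|^2|x-x_0|^{-s}dx\le Ct^{-d/2}\|\theta(t/2)\|^2,\qquad t\in(0,1].$$
\end{lemma}
\begin{proof}
Take $x_0=0$. For a smooth real function $\phi(t,x)$, put $w=e^\phi\theta$, $v=a_s^{1/2}w$ and $W=|v|$. Then
$$-(a\Delta\theta,e^{2\phi}\theta)=\sum_i\int\big(|\partial_iv|^2-(\partial_i\phi)^2W^2+2\partial_i\phi\,B\partial_iv\cdot v\big)dx .$$
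Since $B$ is skew-symmetric, the last term involves only the component $(\partial_iv)^\perp$ orthogonal to $v$. Its modulus is at most $|(\partial_iv)^\perp|^2+\tan^2\omega\,(\partial_i\phi)^2W^2$. Also, $|\partial_iv|^2=(\partial_iW)^2+|(\partial_iv)^\perp|^2$. Hence \eqref{th} gives
\begin{equation}\label{wt}
\frac12\frac d{dt}\|w\|^2+\int\Big(|\nabla W|^2-\frac{|\nabla\phi|^2}{\cos^2\omega}W^2\Big)dx\le\int(\Dt\phi+K)|w|^2dx .
\end{equation}

{\it Case 1: $s<(d-2)\cos\omega$.} Let $\varrho=(|x|^2+\eb)^{1/2}$ and $e^{2\phi}=\varrho^{-s}$, so that $|\nabla\phi|\le s/(2|x|)$. By \eqref{wt} and Hardy's inequality, whose constant is $(d-2)^2/4$, the function $Y=\int|\theta|^2\varrho^{-s}dx$ satisfies
$$Y'+c\int|\theta|^2\varrho^{-s-2}dx\le2KY .$$
By H\"older's inequality, the integral is at least $Y^{1+2/s}\|\theta\|^{-4/s}$. Integrating over $[t/2,t]$, we get $Y(t)\le Ct^{-s/2}\|\theta(t/2)\|^2$. Now let $\eb\to0$.

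{\it Case 2: $s<s_1:=d\cos\omega\,\alpha_-/\alpha_+$.} Fix $t_0\in(0,1]$ and $r>0$, and take
$$\tau=t_0+r^2-t,\qquad\phi=-\frac{s_1}4\ln\tau-\frac{|x|^2\cos^2\omega}{8\alpha_+\tau},\qquad\ell=\frac{\cos\omega}{4\alpha_+\tau}.$$
Then $|\nabla\phi|^2=\ell^2|x|^2\cos^2\omega$. Since $\alpha_-|w|^2\le W^2\le\alpha_+|w|^2$, we also have $\Dt\phi\,|w|^2\le(d\ell-2\ell^2|x|^2)W^2$. The harmonic oscillator inequality
$$\int(|\nabla W|^2+\ell^2|x|^2W^2)\,dx\ge d\ell\int W^2dx$$
now reduces \eqref{wt} to $\frac d{dt}\|w\|^2\le2K\|w\|^2$. Therefore
$$\int_{\Omega\cap B_r}|\theta(t_0)|^2dx\le Cr^{s_1}t_0^{-s_1/2}\|\theta(t_0/2)\|^2 .$$
Summation over dyadic annuli finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $d\le3$ the assertion follows from \eqref{sm}. Let $d\ge4$ and write $s=d-4-2\gamma$. In case (i), we take $\gamma<0$ close to zero. In case (ii), we may assume $p>1$, and we take $\gamma>0$ with $(p-1)\gamma<2$. In both cases we can arrange that $0<s<s_*\le d\cos\omega$ and $s<d(1-2/q)$. The last inequality implies $\int|g|^2|x-x_0|^{-s}dx\le C\|g\|_{L^q}^2$.

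{\it Step 1. A Morrey bound.} Let $u$ be a regular solution and $t_0\in(0,1]$. We apply Theorem \ref{TA} to $a\Delta u-F(u)=\theta-g-Ku$. The term $\theta$ is controlled by Lemma \ref{Lth} and \eqref{sm}. The term $Ku$ is absorbed by means of Hardy's inequality:
$$\int\frac{|u|^2}{|x-x_0|^s}\le C\int\frac{|\nabla u|^2}{|x-x_0|^{s-2}}\le\eb\int\frac{|\nabla u|^2}{|x-x_0|^{s+2}}+C_\eb\|\nabla u\|^2 .$$
We obtain
\begin{equation}\label{mor}
\int_\Omega|\nabla u(t)|^2|x-x_0|^{2+2\gamma-d}dx\le\Lambda^2,\qquad x_0\in\overline\Omega,\quad t\in[t_0/2,t_0],
\end{equation}
where $\Lambda$ depends on the solution only through $t_0$ and $\|u_0\|+\|g\|_{L^q}$. If $\gamma<0$, Morrey's Dirichlet growth theorem, applied to $u$ extended by zero, bounds $u(t)$ in $C^{|\gamma|}(\overline\Omega)$. This proves (i).

{\it Step 2. The case $\gamma>0$.} By \eqref{mor} and Hardy's inequality, $\int|u|^2|x-x_0|^{2\gamma-d}dx\le C\Lambda^2$. Hence \eqref{gauss} and the Cauchy--Schwarz inequality give $\|e^{\tau a\Delta}u(t)\|_{L^\infty}\le C\Lambda\tau^{-\gamma/2}$. Put $M(t)=\|u(t)\|_{L^\infty}$. For $[t-\tau,t]\subset[t_0/2,t_0]$, Duhamel's formula yields
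\begin{equation}\label{duh}
M(t)\le C\Lambda\tau^{-\gamma/2}+C\tau\sup_{[t-\tau,t]}M^p+C(1+\|g\|_{L^q}).
\end{equation}
Let $t_1$ maximize $(t-t_0/2)M(t)^{p-1}$ on $[t_0/2,t_0]$. If the maximum is at most $1$, then $M(t_0)^{p-1}\le2/t_0$ and we are done. Otherwise, take $\tau=\eb M(t_1)^{1-p}$ with $\eb\le\frac12$. Then $\tau\le(t_1-t_0/2)/2$, so $M^{p-1}\le2M(t_1)^{p-1}$ on $[t_1-\tau,t_1]$. By \eqref{duh},
$$M(t_1)\le C_\eb\Lambda M(t_1)^{(p-1)\gamma/2}+C\eb M(t_1)+C(1+\|g\|_{L^q}).$$
For small $\eb$ this bounds $M(t_1)$, because $(p-1)\gamma<2$. Since $M(t_0)\le M(t_1)$, the theorem is proved.
\end{proof}

\section{Blow-up in finite time}\label{s5}
We find a singular equilibrium and show that its singularity is inherited by all nearby radial solutions. Spiralling singular solutions are known for linear equations with complex coefficients \cite{F,Mo}. The stability argument is the excess decay method of geometric measure theory, cf.\ \cite{AA}.

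Put
$$\gamma=\frac2{p-1},\qquad b=d-2-2\gamma,\qquad\Gamma=\gamma(\gamma+b),\qquad z=-\gamma+i\mu,\quad\mu>0 .$$
The condition $p>p_{crit}$ means exactly that $b>2$. The function $U=|x|^z$ belongs to $H^2_{loc}\cap L^{p+1}_{loc}$ and satisfies
$$\Delta U=m|U|^{p-1}U,\qquad m=z(z+d-2)=-(\Gamma+\mu^2)+i\mu b .$$
Thus $U$ is an equilibrium if $c=am$. For $\xi\in\C$,
$$f'(u)(u\xi)\cdot(u\xi)=|u|^{p+1}\Re\Big[c\Big(\tfrac{p+1}2|\xi|^2+\tfrac{p-1}2\bar\xi^{\,2}\Big)\Big].$$
Hence $f'(u)\ge c_0|u|^{p-1}$ with $c_0>0$, provided that $\Re c/|c|>\frac{p-1}{p+1}=\frac1{1+\gamma}$. For $a=-i$ and $\mu^2=\Gamma$ we have $\Re c/|c|=\frac b{b+2\gamma}$, which exceeds $\frac1{1+\gamma}$ since $b>2$. By continuity, we can fix $a$ and $\mu$ so that
\begin{equation}\label{par}
\Re a>0,\qquad\mu^2>\Gamma,\qquad f'(u)\ge c_0|u|^{p-1}.
\end{equation}
Let $Q_r=(-r^2,0)\times B_r$. We begin with the linearized equation.

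\begin{lemma}\label{Llin}
There are $\beta,C>0$ with the following property. Let $w$ be a radial solution of $\Dt w=a\Delta w-f'(U)w$ in $Q_{3/4}$, with $\nabla w\in L^2(Q_{3/4})$ and $\|w\|_{L^2(Q_{3/4})}\le1$. Then, for some $\kappa\in\R$,
$$|w-i\kappa U|\le C\lambda^\beta|U|\quad\text{in }Q_\lambda,\qquad0<\lambda\le\tfrac12 .$$
\end{lemma}
\begin{proof}
{\it Step 1. Time derivatives.} The potential $f'(U)$ is non-negative, independent of $t$ and of size $O(|x|^{-2})$. By Hardy's inequality it defines a bounded form on $H^1$. Mollify $w$ in time. Both $w$ and $\Dt w$ then satisfy Caccioppoli's inequality
$$\|\nabla v\|_{L^2(Q_r)}\le C(R-r)^{-1}\|v\|_{L^2(Q_R)},\qquad\tfrac12\le r<R<\tfrac34 .$$
Testing the equation with $\chi^2\Dt w$, where $\chi$ is a cut-off function, we get
$$\|\Dt w\|_{L^2(Q_r)}^2\le C(R-r)^{-2}\|w\|_{L^2(Q_R)}\|\Dt w\|_{L^2(Q_R)}.$$
Young's inequality and the usual iteration over radii give $\|\Dt w\|_{L^2(Q_r)}\le C_{r,R}\|w\|_{L^2(Q_R)}$. We remove the mollification and repeat the argument. It follows that $\|\Dt^jw(t)\|_{H^1(B_{1/2})}\le C_j$ for all $j\ge0$ and $t\in[-\frac14,0]$.

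Write $\Dt^jw=U\psi_j(t,y)$ with $y=\ln|x|\le-\ln2$. Radial $H^1$-functions are $O(|x|^{1-d/2})$, so $|\psi_j|\le C_je^{-by/2}$. The equation becomes
\begin{equation}\label{ode}
\psi_j''+(b+2i\mu)\psi_j'-(p-1)m\Re\psi_j=a^{-1}e^{2y}\psi_{j+1}.
\end{equation}

{\it Step 2. Characteristic exponents.} Regard the left-hand side of \eqref{ode} as a real system for $(\Re\psi_j,\Im\psi_j)$. With $P=\sigma(\sigma+b)$, its characteristic polynomial is
$$P\big(P+(p-1)(\Gamma+\mu^2)\big)+2\mu\sigma\big(2\mu\sigma-(p-1)\mu b\big)=\sigma\,\mathsf q(\sigma),$$
where
$$\mathsf q(\sigma)=\sigma(\sigma+b)^2+A\sigma-(p-1)b(\mu^2-\Gamma),\qquad A=(p-1)(\Gamma+\mu^2)+4\mu^2 .$$
By \eqref{par}, $\mathsf q(0)<0$, so $\mathsf q$ has a root $\sigma_0>0$, and
$$\mathsf q(\sigma)=(\sigma-\sigma_0)\big(\sigma^2+(2b+\sigma_0)\sigma+(b+\sigma_0)^2+A\big).$$
The other two roots are thus non-real, with real part $-b-\sigma_0/2$. The root $0$ corresponds to the solution $\psi=i$. Consequently, every solution of the homogeneous system which is $O(e^{-by/2})$ as $y\to-\infty$ has the form $i\kappa+O(e^{\sigma_0y})$ with $\kappa\in\R$.

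{\it Step 3. Iteration.} Suppose that all $\psi_j$ are $O(e^{\beta'y})$ for some $\beta'\in[-b/2,0]$. Let $\beta\in(\beta',\beta'+2]$, with $\beta\ne0$ and $\beta<\sigma_0$. By variation of constants, \eqref{ode} has a particular solution of size $O(e^{\beta y})$. Step 2 then gives
$$\psi_j=i\kappa_j(t)+O(e^{\beta y}),\qquad\kappa_j(t)\in\R,\quad|\kappa_j(t)|\le C_j .$$
All constants are independent of $t$ and $w$. After finitely many steps we reach some $\beta\in(0,2)$. In particular, $\psi_1=\Dt\psi_0$ is bounded, so $|\psi_0(t,y)-i\kappa_0(0)|\le C(|t|+e^{\beta y})$. This is the assertion.
\end{proof}

By a \emph{local solution} we mean a radial $u\in L^{p+1}(Q_1)$ with $\nabla u\in L^2(Q_1)$ which solves $\Dt u=a\Delta u-f(u)$ in distributions. This class is invariant under multiplication by $e^{i\varphi}$ and under the scaling $u_\lambda(t,x)=\lambda^\gamma u(\lambda^2t,\lambda x)$, $\lambda\le1$. Note that $U_\lambda=\lambda^{i\mu}U$. Define the excess
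$$\mathcal E(u)=\min_{\varphi\in\R}\|u-e^{i\varphi}U\|_{L^2(Q_1)}.$$

\begin{lemma}\label{Lex}
There is $\eb_0>0$ such that every local solution with $\mathcal E(u)\le\eb_0$ is unbounded in $Q_r$ for all $r\in(0,1)$.
\end{lemma}
\begin{proof}
Fix $\lambda\le\frac12$ with $C\lambda^\beta\|U\|_{L^2(Q_1)}\le\frac14$, where $C$ and $\beta$ are given by Lemma \ref{Llin}. We claim that, for small $\eb_0$,
\begin{equation}\label{dec}
\mathcal E(u)\le\eb_0\quad\Longrightarrow\quad\mathcal E(u_\lambda)\le\tfrac12\mathcal E(u).
\end{equation}
The lemma follows from this. Indeed, iteration gives $\mathcal E(u_{\lambda^n})\to0$. If $u$ were bounded in some $Q_r$, then $u_{\lambda^n}$ would tend to zero uniformly, whereas $\mathcal E(0)>0$.

Suppose that \eqref{dec} fails for a sequence $u_n$ with $0<\eb_n:=\mathcal E(u_n)\to0$. After a rotation, $u_n=U+\eb_nw_n$ with $\|w_n\|_{L^2(Q_1)}=1$. Then
$$\Dt w_n=a\Delta w_n-h_n,\qquad h_n=\eb_n^{-1}(f(u_n)-f(U)).$$
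Put $A_n=(|u_n|+|U|)^{(p-1)/2}$. We have $|h_n|\le CA_n^2|w_n|$ and, by \eqref{par}, $h_n\cdot w_n\ge c_1A_n^2|w_n|^2$ with $c_1>0$. Testing with $\chi^2w_n$ gives
$$\int_{Q_{3/4}}\big(|\nabla w_n|^2+A_n^2|w_n|^2\big)\le C .$$
In particular, $u_n-U$ is bounded in $L^{p+1}(Q_{3/4})$. By H\"older's inequality, $h_n$ is bounded in $L^{(p+1)/p}(Q_{3/4})$. By the Aubin--Lions lemma, a subsequence of $w_n$ converges to some $w$ in $L^2(Q_{3/4})$ and almost everywhere. Then $h_n\to f'(U)w$ almost everywhere, and hence weakly. So $w$ satisfies the assumptions of Lemma \ref{Llin}. With $\kappa$ from that lemma,
$$\frac{\mathcal E((u_n)_\lambda)}{\eb_n}\le\frac{\|(u_n-e^{i\eb_n\kappa}U)_\lambda\|_{L^2(Q_1)}}{\eb_n}\to\|(w-i\kappa U)_\lambda\|_{L^2(Q_1)}\le\frac14 .$$
This contradiction proves \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By scaling, we may take $\Omega=B_R$ with $R$ as large as we wish. Let $\chi\in C_0^\infty(B_1)$ be radial and equal to $1$ on $B_{1/2}$, and put $\tilde U=\chi(x/R)U$. The function $a\Delta\tilde U-f(\tilde U)$ is bounded uniformly in $R\ge2$ and vanishes in $B_{R/2}$.

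Let $u$ be the strong solution with radial data $u_0\in C_0^\infty(\Omega)$. It is radial by uniqueness. Multiply the equation for $u-\tilde U$ by $e^{-|x|}(u-\tilde U)$. Monotonicity and Gronwall's inequality give
$$\sup_{t\le1}\int_{B_1}|u(t)-U|^2dx\le C\|u_0-\tilde U\|^2+CR^de^{-R/2},$$
with $C$ independent of $R$. Choose $R$ large, and then $u_0$ close to $\tilde U$ in $H$. Then $u(1+\cdot,\cdot)$ is a local solution with excess at most $\eb_0$, so $u$ is unbounded on $(0,1)\times\Omega$. The classical solution coincides with $u$ while it exists. Its maximal existence time $T$ is therefore at most $1$, and $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T$.
\end{proof}

\section{The exact critical exponent}\label{s6}
To prove Theorem \ref{T4}, we prescribe the solution first and construct the nonlinearity by extension from its range, in the spirit of \cite{SY}.

It suffices to treat $k=2$ and $a=1-i\tan\omega$. Indeed, in general $1+B$ acts as this number on an invariant plane, which we identify isometrically with $\C$. Let $\Pi$ be the orthogonal projector onto this plane. A planar example $(f,g,u_*)$ then gives the example $(a_s^{1/2}f(\Pi a_s^{1/2}\,\cdot),\,a_s^{1/2}g,\,a_s^{-1/2}u_*)$ for the matrix $a$.

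In this section we put
$$\gamma=\tfrac d2(1-\cos\omega)-2\in\big[\tfrac{d-4}4,\tfrac{d-4}2\big),\qquad\mu=\tfrac d2\sin\omega,\qquad z=-\gamma+i\mu .$$
Then $p=(\gamma+2)/\gamma$ and $\mu^2=(\gamma+2)(d-2-\gamma)>(\gamma+2)^2$. Let $m(z)=z(z+d-2)$ and $n(z)=(z-2)(z+d-2)$. Since $n(z)=\frac{d^2}4(e^{2i\omega}-1)$, we have
\begin{equation}\label{arg}
\arg(a\,n(z))=\pi/2 .
\end{equation}

\begin{lemma}\label{Lpsi}
The function $\psi(\tau)=\arg\frac{\sinh((z-2)\tau)}{\sinh(z\tau)}$ satisfies
$$-\tfrac\pi2<\psi(\tau)<\psi_0:=\psi(0+)\quad(\tau>0),\qquad\psi(\infty)=0,\qquad0<\psi_0<\tfrac\pi2 .$$
\end{lemma}
\begin{proof}
Let $y=\mu\tau$, $A_1=\coth(\gamma\tau)$ and $A_2=\coth((\gamma+2)\tau)$, so that $1<A_1/A_2\le p$. The quotient is a positive multiple of
$$\cos^2y+A_1A_2\sin^2y+i(A_1-A_2)\sin y\cos y .$$
Hence $|\psi|<\pi/2$ and
\begin{equation}\label{sin}
|\sin\psi|\le\frac{A_1-A_2}{A_1+A_2}=\frac{\sinh2\tau}{\sinh((2\gamma+2)\tau)},
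\end{equation}
where the right-hand side decreases to zero. Put $G_0(X)=\arctan(pX)-\arctan X$ and $X_0=\mu/(\gamma+2)>1$. Then $\psi_0=G_0(X_0)$, and $G_0$ decreases on $[1,\infty)$.

For $0<y<\pi/2$ we have $A_2\tan y>X_0$, and so $\psi\le G_0(A_2\tan y)<\psi_0$. For $\pi/2\le y\le\pi$ we have $\psi\le0$. For $y\ge\pi$ we use \eqref{sin}. With $x=\gamma/\mu\ge\frac{d-4}{2d}$, it suffices to show that
\begin{equation}\label{num}
\cosh(2\pi x)+\coth(2\pi/\mu)\sinh(2\pi x)>\sqrt{1+\cot^2\psi_0}.
\end{equation}
Here
$$\cot\psi_0=\frac{(\gamma+2)(d-2)}{2\mu}=x+\frac\mu2(1+x^2)<\frac{d-2}2 .$$
For $5\le d\le11$, \eqref{num} follows from $e^{\pi(d-4)/d}>\sqrt{1+(d-2)^2/4}$. This holds because $1.87>1.81$ for $d=5$, $2.84>2.70$ for $d=6,7$, and $4.81>4.61$ for $8\le d\le11$. For $d\ge12$ we have $x\ge\frac13$. Then $\cosh(2\pi x)>1+x$ and $\sinh(2\pi x)\ge2\pi x+\frac43\pi^3x^3>\pi(1+x^2)$. Since $\coth(2\pi/\mu)>\mu/(2\pi)$, the left-hand side of \eqref{num} exceeds $1+\cot\psi_0$.
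\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
{\it Step 1. A strictly monotone spiral.} Let $\delta=\gamma/2$, $\eta\in\C$, $r=|x|$, and
$$U(r)=r^z+\eta r^{z+\delta},\qquad V(r)=a\Delta U=a\,m(z)r^{z-2}+a\eta\,m(z+\delta)r^{z+\delta-2}.$$
Square brackets will denote the increment between $r=\rho e^{-\tau}$ and $r=\rho e^\tau\le r_0$. We have
\begin{align*}
[U]&=2\rho^z\sinh(z\tau)\,(1+\eta\rho^\delta E_2(\tau)),\\
[V]&=2a\,m(z)\rho^{z-2}\sinh((z-2)\tau)\,(1+\eta\rho^\delta E_1(\tau)),
\end{align*}
where the functions
$$E_1=\frac{m(z+\delta)\sinh((z+\delta-2)\tau)}{m(z)\sinh((z-2)\tau)},\qquad E_2=\frac{\sinh((z+\delta)\tau)}{\sinh(z\tau)}$$
are bounded and continuous on $[0,\infty)$. Since
$$E_1(0)-E_2(0)=\frac{z+\delta}z\Big(\frac{n(z+\delta)}{n(z)}-1\Big)\ne0,$$
we can choose $\eta$ so that $\eta(E_1(0)-E_2(0))=-i$. By \eqref{arg},
$$\arg\frac{[V]}{[U]}=\frac\pi2-\psi_0+\psi(\tau)+\rho^\delta\Im\big(\eta(E_1-E_2)\big)+O(\rho^{2\delta}).$$
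For small $\tau$, the coefficient of $\rho^\delta$ is at most $-\frac12$. For the remaining $\tau$, Lemma \ref{Lpsi} bounds $\psi_0-\psi$ away from zero. For all $\tau$, we have $\frac\pi2-\psi_0+\psi>-\psi_0$. Hence, if $r_0$ is small,
\begin{equation}\label{str}
[V]\cdot[U]\ge c\rho^\delta\,|[V]|\,|[U]| .
\end{equation}

{\it Step 2. Extension.} Let $\mathcal N(v)=|v|^{\beta-1}v$ with $\beta=\delta/(\gamma+2)$. This map is continuous and strictly monotone, and $|\frac d{dr}\mathcal N(V)|\le Cr^{-\delta-1}$. Thus
$$|[\mathcal N(V)]|\le C\rho^{-\delta}\sinh(\delta\tau)\le C\rho^\delta|[U]| .$$
By \eqref{str}, the set $\{(V(r),U(r)-\eb\mathcal N(V(r))):r\le r_0\}$ is monotone for small $\eb>0$. Extend it to a maximal monotone graph $\mathcal G$. The operator $\mathcal G+\eb\mathcal N$ is maximal monotone, strictly monotone and coercive, hence surjective \cite[Chapter II]{B}. Its inverse $G:\R^2\to\R^2$ is single-valued, monotone and continuous, and $G(U(r))=V(r)$.

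We check the growth of $G$. Let $|u|$ be large and $G(u)\ne0$. Since $|U|\sim r^{-\gamma}$ and $\arg U=\mu\ln r+o(1)$ as $r\to0$, there is $r$ such that $U(r)=R\,G(u)/|G(u)|$ with $2|u|\le R\le C|u|$. By monotonicity, $G(u)\cdot(U-u)\le V\cdot(U-u)$. This gives $|G(u)|\le3|V(r)|\le C|u|^p$.

{\it Step 3. Smoothing.} Take a smooth locally finite partition of unity $\chi_j$ on $\R^2$ with compact supports. Choose mollifications $G_j$ of $G$ so close to $G$ on $\operatorname{supp}\chi_j$ that $\tilde G=\sum\chi_jG_j$ satisfies $|\tilde G-G|\le1$ and
$$\sum_j|\nabla\chi_j|\,|G_j-G|\le(1+|u|^2)^{-3/2}.$$
Since $G_j'\ge0$ and $\sum\nabla\chi_j=0$, we have $\tilde G'\ge-(1+|u|^2)^{-3/2}$. Therefore
$$f(u)=\tilde G(u)-\tilde G(0)+u(1+|u|^2)^{-1/2}$$
is smooth and monotone, $f(0)=0$, and $f-G$ is bounded.

Finally, assume that $0\in\Omega$. Let $u_*=\chi U$, where $\chi\in C_0^\infty(\Omega\cap B_{r_0})$ equals $1$ near the origin. Then $u_*\in\D$, because $\gamma+2<d/2$. The function $g:=f(u_*)-a\Delta u_*$ equals $(f-G)(U)$ near the origin, so it is bounded.
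\end{proof}

\section{Strong attraction and exponential attractors}\label{s7}
We first settle Problem 1 of \cite{KSZ}.

\begin{lemma}\label{Lip}
For every $u\in\D$, we have $(F(u),\Delta u)=-(F'(u)\nabla u,\nabla u)$.
\end{lemma}
\begin{proof}
Consider the lines parallel to the $x_i$-axis. For almost every such line, $u$ belongs to $H^2\cap H^1_0$ on each component of its intersection with $\Omega$. Thus $u$ is $C^1$ up to the endpoints and $F(u)$ vanishes there. On each component, therefore,
$$\int F(u)\cdot\partial_i^2u\,dx_i=-\int F'(u)\partial_iu\cdot\partial_iu\,dx_i .$$
The first integrand belongs to $L^1(\Omega)$ and the second is non-negative. We conclude by the theorems of Fubini and Tonelli.
\end{proof}

\begin{lemma}\label{Lc}
The map $S(1)$ takes bounded subsets of $H$ to precompact subsets of $\D$.
\end{lemma}
\begin{proof}
{\it Step 1. Compactness of $\Dt u(1)$.} Consider all regular solutions with nonlinearities $f_n$ and with data in a bounded subset of $H\times H$. By \eqref{sm} and \eqref{dif}, $u$ is bounded in $L^\infty(\frac12,1;H^2)$ and $\theta$ is bounded in $L^2(\frac12,1;H^1)$. By \cite[Proposition 7.1]{KSZ}, which uses only $f'\ge-K$, there is a small $r>0$ such that
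$$\|\theta(t)\|_{L^{2+r}}\le C\|\theta(\tfrac14)\|,\qquad t\in[\tfrac12,1].$$
Let $\varphi\in C_0^\infty(\R^k)$, $0\le\varphi\le1$, be equal to $1$ for $|u|\le R$, and put $w=\varphi(u)\theta$. Then $\Dt w-a\Delta w=h_0-\sum_i\partial_ih_i$, where
$$h_0=(\varphi'(u)\theta)\theta-\varphi(u)f_n'(u)\theta-\sum_i\partial_i(\varphi(u))\,a\partial_i\theta,\qquad h_i=\partial_i(\varphi(u))\,a\theta .$$
For some $m>1$, $h_0$ is bounded in $L^2(\frac12,1;L^m)$ and the $h_i$ are bounded in $L^\infty(\frac12,1;L^m)$. By Duhamel's formula, $\|w(1)-e^{\tau a\Delta}w(1-\tau)\|_{L^m}\le C_R\tau^{1/2}$. Moreover, $\|\theta(1)-w(1)\|_{L^1}\le C/R$. Since $e^{\tau a\Delta}$ is compact, the set of all $\theta(1)$ is precompact in $L^1$. Being bounded in $L^{2+r}$, it is precompact in $H$. Its closure contains the values $\Dt u(1)$ for the weak solutions in question.

{\it Step 2. The energy argument of \cite{KSZ}.} Let $v_j$ be a sequence in the image of a bounded set. By Step 1, we may assume that $v_j\rightharpoonup v\in\D$ in $H^2$, that $v_j$ and $\nabla v_j$ converge almost everywhere, and that $a\Delta v_j-F(v_j)\to a\Delta v-F(v)$ strongly in $H$. Multiplying by $\Delta v_j$ and using Lemma \ref{Lip}, we obtain
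$$(a_s\Delta v_j,\Delta v_j)+(F'(v_j)\nabla v_j,\nabla v_j)\to(a_s\Delta v,\Delta v)+(F'(v)\nabla v,\nabla v).$$
Both terms are lower semicontinuous, the second by Fatou's lemma, so each converges. Hence $v_j\to v$ in $H^2$, and then $F(v_j)\to F(v)$ in $H$.
\end{proof}

In place of volumes, we shall follow the mutual information between a random solution and its observation in Gaussian noise. This idea comes from the entropic Kneser--Poulsen theorem of Aishwarya and Li \cite{AL}, by which this quantity decreases under contractions.

\begin{lemma}\label{Lent}
Let $\mathcal B\subset\D$ lie in the ball of radius $R$ in $H$, and let $\kappa,t>0$. Put $n=\lceil e^{2+h_\kappa t}\rceil$. Then $S(t)\mathcal B$ is covered by fewer than $n$ balls in $H$, centred in $S(t)\mathcal B$, of radius $Re^{-\kappa t}\sqrt{8\ln n}$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_n$ be solutions starting in $\mathcal B$, and put $x_i(t)=e^{\kappa t}u_i(t)/R$. These are locally Lipschitz curves in $H$. Let $e_l$ be the orthonormal eigenfunctions of $a_s\Delta+K$. By \eqref{dif},
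\begin{equation}\label{con}
(\dot x_i-\dot x_j,x_i-x_j)\le\sum_l(\nu_l+\kappa)_+(x_i-x_j,e_l)^2 .
\end{equation}
Let $Z(x)=\sum_l(x,e_l)Z_l$, where the $Z_l$ are independent standard Gaussian variables. Define
$$L_i=e^{Z(x_i)-\|x_i\|^2/2},\qquad L=\frac1n\sum_iL_i,\qquad\pi_i=\frac{L_i}{nL},\qquad\bar x=\sum_i\pi_ix_i,$$
and
$$I(t)=\frac1n\sum_i\E\,L_i\ln\frac{L_i}L=\frac1{2n}\sum_i\|x_i\|^2-\E\,L\ln L .$$
By Jensen's inequality, $I(0)\le\frac12$. We have $\dot L_i=(Z(\dot x_i)-(x_i,\dot x_i))L_i$ and $\E\dot L=0$. Gaussian integration by parts gives $\E\,\dot L_i\ln L=\E\,L_i(\dot x_i,\bar x)$. Therefore
$$\dot I=\E\,L\sum_i\pi_i(\dot x_i,x_i-\bar x)=\frac12\E\,L\sum_{i,j}\pi_i\pi_j(\dot x_i-\dot x_j,x_i-x_j).$$
A variance does not exceed the mean square deviation from any given number. Hence
$$\frac12\E\,L\sum_{i,j}\pi_i\pi_j(x_i-x_j,e_l)^2\le\frac1n\sum_i\E\,L_i\big(Z_l-(x_i,e_l)\big)^2=1 .$$
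Together with \eqref{con}, this gives $I(t)\le\frac12+h_\kappa t$.

On the other hand, $\ln(1+y)\le\sqrt y$ for $y\ge0$, so
$$\ln n-I\le\frac1n\sum_{i\ne j}\E\sqrt{L_iL_j}=\frac1n\sum_{i\ne j}e^{-\|x_i-x_j\|^2/8}.$$
If all mutual distances of the $x_i(t)$ were at least $\sqrt{8\ln n}$, we would get $\ln n\le\frac32+h_\kappa t$, contrary to the choice of $n$. A maximal separated subset of $S(t)\mathcal B$ thus gives the covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\mathcal B$ be the closure in $H$ of the image under $S(1)$ of a bounded, positively invariant absorbing set. Then $\mathcal B$ is positively invariant and absorbing, and it is compact in $\D$ by Lemma \ref{Lc}. The topologies of $H$ and $\D$ therefore coincide on $\mathcal B$, which proves the first assertion.

By Lemma \ref{Lent}, for every integer $m\ge1$ the set $S(m)\mathcal B\supset\mathcal A$ contains an $\eb_m$-net $\mathcal X_m$ with
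$$\#\mathcal X_m\le Ce^{h_\kappa m},\qquad\eb_m=C\sqrt m\,e^{-\kappa m}.$$
Hence the dimension of $\mathcal A$ is at most $h_\kappa/\kappa$ for every $\kappa>0$.

Following the standard construction \cite{EFNT}, let $\mathcal M\subset\mathcal B$ be the closure of $\bigcup_{j\ge1}\bigcup_{t\ge0}S(t)\mathcal X_j$. This set is compact in $\D$, positively invariant, and attracts bounded sets exponentially in $H$. The points of the union with $j\ge m$ or $t\ge m$ lie in $S(m)\mathcal B$. Since $\Dt u$ is bounded in $H$ on $\mathcal B$, the others lie on at most $Cme^{h_\kappa m}$ curves of length at most $Cm$. So $\mathcal M$ is covered by $Cm^2e^{h_\kappa m}/\eb_m$ balls of radius $2\eb_m$, and its dimension is at most $1+h_\kappa/\kappa$.
\end{proof}

\section{Concluding remarks}\label{s8}
Theorems \ref{T1} and \ref{T5} need nothing beyond \eqref{as}, and the best growth exponent valid for all $a$ is now known. The picture for an individual non-symmetric matrix is not complete.

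{\bf Problem 1.} We have found the critical exponent when $a_s$ is scalar and $d\cos\omega\le\frac{d-4}2$. If $a_s$ is not scalar, a gap remains between Theorems \ref{T2} and \ref{T4}. For $d\cos\omega>\frac{d-4}2$, we do not know whether either condition of Theorem \ref{T2} is sharp.

{\bf Problem 2.} In the example of Theorem \ref{T4}, all solutions converge to $u_*$ in $H$ by \eqref{dif}, so $\|u(t)\|_{L^\infty}\to\infty$ as $t\to\infty$. We do not know whether bounded solutions of that example blow up in finite time.

\appendix
\section{Weighted elliptic regularity}\label{A}
Let $d\ge4$ and $s=d-4-2\gamma>0$. Throughout the appendix we assume that $s<d\cos\omega$, and that either $\gamma>0$, or $\gamma<0$ is sufficiently close to zero (depending on $d$ and $\omega$). Put
$$I_{x_0}(v;O)=\int_O\Big(|D^2v|^2+\frac{|\nabla v|^2}{|x-x_0|^2}\Big)\frac{dx}{|x-x_0|^s}.$$
This is finite if $O$ is bounded and $v\in W^{2,q}(O)$ for all $q<\infty$.

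\begin{theorem}\label{TA}
Let $F\in C^1$ be monotone with $F(0)=0$. Let $u\in W^{2,q}\cap H^1_0(\Omega)$ for all $q<\infty$, and let $a\Delta u-F(u)=h$. Then
$$\sup_{x_0\in\overline\Omega}I_{x_0}(u;\Omega)\le C\mathsf h,\qquad\mathsf h:=\sup_{x_0\in\overline\Omega}\int_\Omega|h|^2|x-x_0|^{-s}dx,$$
where $C$ is independent of $F$.
\end{theorem}

The proof rests on a weighted positivity property, verified by separation of variables as in Maz'ya's work on higher order equations \cite{Ma}.

\begin{lemma}\label{LA}
If $v$ has compact support and $v\in W^{2,q}(\R^d)$ for all $q<\infty$, then
$$\int a\Delta v\cdot\divv(|x|^{-s}\nabla v)\,dx\ge c\,I_0(v;\R^d).$$
\end{lemma}
\begin{proof}
By density we may take $v\in C_0^\infty$. If $\gamma<0$, replace $v$ by $v-v(0)$. Then $r^\gamma v$, $r=|x|$, decays exponentially in $\ln r$ at both ends. We expand it by the Fourier transform in $\ln r$ and in spherical harmonics. This represents $v$ as a superposition of modes $r^zY\xi$, where $z=-\gamma+i\mu$, $\xi\in\C^k$, and $Y$ has eigenvalue $\lambda\in\{0\}\cup[d-1,\infty)$. With $N=|z|^2+\lambda$ and $b=s+2$,
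$$\Delta(r^zY)=(bz-N)r^{z-2}Y,\qquad\divv(r^{-s}\nabla(r^zY))=(2z-N)r^{z-2-s}Y .$$
By Plancherel's theorem, our quadratic form has the symbol $\Re(\Sigma\,a\xi\cdot\bar\xi)$, where $\Sigma=(N-bz)(N-2\bar z)$. Explicitly,
$$\Sigma/N=T+\gamma(b+2)-i\mu s,\qquad T:=N+2b|z|^2/N\ge(N+1)/2 .$$
For the last inequality, consider $\lambda=0$ and $\lambda\ge1$ separately.

Let $\mu\ne0$ and $\tau=\mu^2/(\mu^2+\lambda)\le1$. Then $N=\gamma^2+\mu^2/\tau$ and $|z|^2/N\ge\tau$. For $\gamma>0$ we get
$$\Re\Sigma/N\ge\mu^2/\tau+\tau(\gamma+2)(\gamma+b)\ge|\mu|\sqrt{d^2-s^2},$$
because $\gamma+2=(d-s)/2$ and $\gamma+b=(d+s)/2$. For small $\gamma<0$ we get
$$\Re\Sigma/N\ge(1-2|\gamma|(b+2))\,T,\qquad T\ge|\mu|\sqrt{8b},$$
and $8b\to d^2-(d-4)^2$ as $\gamma\to0$. The condition $s<d\cos\omega$ is equivalent to $s\tan\omega<\sqrt{d^2-s^2}$. In both cases, therefore,
$$\tan\omega\,|\Im\Sigma|\le(1-c)\Re\Sigma,\qquad\Re\Sigma\ge cN(N+1).$$
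Since $|\Im(a\xi\cdot\bar\xi)|\le\tan\omega\,\Re(a\xi\cdot\bar\xi)$, the symbol is at least $cN(N+1)|\xi|^2$.

The forms $\int|\nabla v|^2r^{-s-2}dx$ and $\int|\Delta v|^2r^{-s}dx$ have the symbols $N|\xi|^2$ and $|N-bz|^2|\xi|^2$, so both are controlled. Two integrations by parts bound $\int|D^2v|^2r^{-s}dx$ by a multiple of their sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
{\it Step 1. A local estimate.} Suppose that $a\Delta v=\Phi+h$ in $B_R$, where $v\in W^{2,q}$ for all $q<\infty$, $\Phi$ is Lipschitz, and $\sum_i\partial_i\Phi\cdot\partial_iv\ge0$. We claim that
\begin{equation}\label{loc}
I_0(v;B_{R/2})\le C\int_{B_R}\frac{|h|^2}{|x|^s}dx+\frac C{R^s}\int_{B_R}\Big(|D^2v|^2+\frac{|\nabla v|^2}{R^2}\Big)dx .
\end{equation}
We may assume that $R=1$ and that $v$ has zero mean. Let $\chi\in C_0^\infty(B_1)$ be equal to $1$ on $B_{1/2}$. Multiply the equation by $\divv(\chi^2|x|^{-s}\nabla v)$. After integration by parts, the contribution of $\Phi$ is non-positive. The left-hand side differs from the form of Lemma \ref{LA}, evaluated at $\chi v$, by an integral over $B_1\setminus B_{1/2}$ of size $O(\|v\|_{H^2(B_1)}^2)$. That lemma and the inequalities of Young and Poincar\'e give \eqref{loc}.

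{\it Step 2. Boundary points.} Multiplication by $\Delta u$ gives $\|u\|_{H^2}^2\le C\mathsf h$. For $x_0\in\partial\Omega$, flatten the boundary by coordinates $y$ with $y(x_0)=0$ and with $Dy(x_0)$ orthogonal. This can be done with bounds uniform in $x_0$. In a half-ball, $v(y)=u(x)$ satisfies
$$a\Delta_yv=F(v)+\tilde h,\qquad|\tilde h|\le|h|+C|y||D^2v|+C|\nabla v| .$$
Both $v$ and $F(v)$ vanish on the flat part of the boundary. Hence the odd extensions of $v$, $F(v)$ and $\tilde h$ satisfy the assumptions of Step 1, and
$$I_0(v;B_{R/2})\le CR^2I_0(v;B_{R/2})+C_R\mathsf h .$$
Fixing a small $R$, we obtain $I_{x_0}(u;\Omega)\le C\mathsf h$.

{\it Step 3. Interior points.} Let $x_0\in\Omega$, let $x_1$ be a nearest boundary point, and put $R=|x_0-x_1|$. Apply \eqref{loc} in $B_R(x_0)$. In this ball $|x-x_1|\le2R$, so the last term of \eqref{loc} is at most $CI_{x_1}(u;\Omega)$. Outside $B_{R/2}(x_0)$ we have $|x-x_1|\le3|x-x_0|$. Therefore $I_{x_0}(u;\Omega)\le C\mathsf h+CI_{x_1}(u;\Omega)\le C\mathsf h$.
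\end{proof}

\end{document}
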